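\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Lip}{\mathrm{Lip}}

\title{Sharp Uniqueness Thresholds for Measure-Valued Solutions\\ of a Nonlinear Hyperbolic Conservation Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the conservation law for highly re-entrant manufacturing systems with several products, weighted work in progress, and arbitrary finite nonnegative Borel measures as data. Weak solutions exist for all continuous positive velocities and all bounded weights. They are unique for all velocities of class $\Lip^\gamma$ and all weights of finite $p$-variation if and only if $p\le\min\{\gamma,2\}$. The well-posedness theorem of Gong and Kawski is contained in the case $p=\gamma=1$. For the original unweighted equation, the same method extends well-posedness from measures to distributions whose primitives have finite $2$-variation. For smooth velocities we find the exact refinement of this variation condition. It is satisfied by white noise. In both problems we identify all the exceptional velocities for which no regularity is needed.
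\end{abstract}

\section{Introduction}

For fixed $T>0$, this article determines how irregular the weights and the data of the nonlinear hyperbolic system
\begin{subequations}\label{sys}
\begin{align}
0&=\partial_t\rho^j+\partial_x\big(\alpha_j(W(t))\rho^j\big)&&\text{on }[0,T]\times[0,1),\\
W(t)&=\sum_{j=1}^n\int_{[0,1)}w_j(x)\,d\rho^j_t(x)&&\text{for }t\in[0,T],\\
\rho^j_0&=\rho^j(0,\cdot)&&\text{on }[0,1),\\
\mu^j&=\alpha_j(W)\,\rho^j(\cdot,0)&&\text{on }(0,T]
\end{align}
\end{subequations}
may be before its solutions cease to be unique. The system describes a factory that makes $n$ products. The measure $\rho^j_t$ records how the parts of product $j$ are distributed over the production stages $x$ at time $t$, and $\mu^j$ is their influx. A part at stage $x$ contributes $w_j(x)\in\R^m$ to the load $W$, which sets the velocities $\alpha_j>0$.

The case $n=m=1$, $w\equiv1$ is the semiconductor manufacturing model of \cite{AM}. Its well-posedness for $L^1$-data was proved in \cite{CKW}. Gong and Kawski \cite{GK} proved existence and uniqueness of weak solutions when $\alpha$ is Lipschitz and strictly decreasing and the data are nonnegative measures without singular continuous part. They posed the problem of extending this theory to weighted work in progress and several products. Such models have been analyzed for densities in \cite{GKLW,KLS}. For nonlocal conservation laws of convolution type, uniqueness is known for Lipschitz kernels when the data are measures \cite{CL}, and for kernels of bounded variation when the data are bounded functions \cite{CDKP,CCS,KP}. Bounded directional variation is also the hypothesis of Bressan's uniqueness theorem for discontinuous ordinary differential equations \cite{B}.

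For system \eqref{sys} the threshold lies well beyond bounded variation. We prove the following results.
\begin{enumerate}
\item For measure data, weak solutions are unique for all velocities in $\Lip^\gamma$ and all weights of finite $p$-variation \emph{if and only if $p\le\min\{\gamma,2\}$} (Theorem~\ref{sharp}). Thus, for $C^{1,1}$ velocities, weights with H\"older exponent $1/2$ are admissible, and no smaller exponent suffices in general.
\item For a scalar load, the velocities $c_j/(1+bW)$ give uniqueness for all bounded nonnegative weights. For all other continuous velocities uniqueness fails for every $p>2$ (Theorem~\ref{rigid}).
\item For the unweighted scalar equation of \cite{GK}, the data may be distributions whose primitives have finite $p$-variation, with the same sharp range of $p$. If $\alpha$ is $C^3$ and not an exponential, then uniqueness holds for all primitives of finite $u^2\ell(u)$-variation, with $\ell$ nondecreasing, \emph{if and only if}
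\begin{equation}\label{osg}
\int_0^{1/2}\frac{\ell(u)}{u\log(1/u)}\,du=\infty
\end{equation}
(Theorem~\ref{data}). In particular, the equation is well posed, path by path, for white noise data. The same condition is exact for the weights when there are several products (Theorem~\ref{gauge}).
\end{enumerate}

As in \cite{CKW,GK}, we work with bi-Lipschitz characteristic curves. We replace the contraction argument by ideas from the theory of rough differential equations. These are Young's removal of partition points \cite{Y}, a Gronwall argument in the style of \cite{DGHT}, and Davie's scheme for borderline uniqueness, which allows an iterated logarithm \cite[Theorem~3.6 and Remark~5]{D}. Davie's theorem concerns equations driven by a given continuous path, together with its iterated integrals when $p=2$. In \eqref{sys} the rough functions are composed with the unknown, they may jump, and no iterated integrals are given.

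Section~\ref{s2} fixes notation. Section~\ref{s3} proves existence and uniqueness of characteristic curves, and section~\ref{s4} transfers these results to weak solutions. Section~\ref{s5} contains the counterexamples. Section~\ref{s6} treats data that are not measures.

\section{Terminology and technical preparation}\label{s2}

\subsection{Classes of velocities and weights}

Throughout, the velocities $\alpha_j\colon\R^m\to(0,\infty)$ are continuous, and $\alpha=(\alpha_1,\dots,\alpha_n)$. The weights $w_j\colon[0,1)\to\R^m$ are bounded Borel functions, extended by zero to $\R$. For $\gamma=k+\beta\ge1$, with $k$ an integer and $0<\beta\le1$, we write $\Lip^\gamma=C^{k,\beta}_{\rm loc}$. Thus $\Lip^1$ means locally Lipschitz, and $\Lip^2=C^{1,1}_{\rm loc}$.

Let $p\ge1$, let $\ell\colon(0,\infty)\to(0,\infty)$ be nondecreasing, and put
\[
\Phi(u)=u^p\ell(u),\qquad\Phi(0)=0.
\]
A bounded Borel function $f$ on an interval belongs to $V^\Phi$ if its \emph{$\Phi$-variation}
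\[
\sup_{x_0<\dots<x_N}\ \sum_k\Phi\big(|f(x_{k+1})-f(x_k)|\big)
\]
is finite. For $\ell\equiv1$ we write $V^p$. On a bounded interval, $V^p$ contains the functions of bounded variation and the H\"older functions of exponent $1/p$. By monotonicity of $\ell$, condition \eqref{osg} is equivalent to
\begin{equation}\label{series}
\sum_{r\ge1}\ell(E_r)=\infty,\qquad\text{where }E_r=2^{-2^r}.
\end{equation}

\begin{lemma}\label{sigma}
If $w_1,\dots,w_n\in V^\Phi$, there is a bounded nondecreasing function $\sigma\ge0$ on $\R$ such that for all $j$, all $x\le y$ and all $\kappa>0$,
\begin{equation}\label{inc}
|w_j(y)-w_j(x)|^p\le\kappa^p+\frac{\sigma(y)-\sigma(x)}{\ell(\kappa)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma(x)$ be the sum of the $\Phi$-variations of the $w_j$ on $(-\infty,x]$. Then $u=|w_j(y)-w_j(x)|$ satisfies $\Phi(u)\le\sigma(y)-\sigma(x)$. Either $u\le\kappa$, or $u^p\ell(\kappa)\le\Phi(u)$.
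\end{proof}

\subsection{Posing the problem for Borel measures}

Until section~\ref{s6}, the data $\rho_0^j$ and $\mu^j$ are arbitrary finite nonnegative Borel measures on $[0,1)$ and $(0,T]$. We label a part by its entry time $s$, and give the label $s=-x$ to a part that is initially at $x$. The data then form a single measure $\nu_j$ on $(-1,T]$, equal to $\mu^j$ on $(0,T]$ and to the reflection of $\rho_0^j$ on $(-1,0]$.

Let $M\ge\sum_j\nu_j((-1,T])$. Choose $0<v_{\min}\le1\le v_{\max}$ such that $v_{\min}\le\alpha_j(W)\le v_{\max}$ whenever $|W|\le M\max_j\sup|w_j|$. Let $\Omega$ be the set of curves $\xi\colon[-1,T]\to\R^n$ such that $\xi_j(s)=s$ for $s\le0$ and all difference quotients of each $\xi_j$ lie in $[v_{\min},v_{\max}]$. It is convex, and compact in the uniform norm. For $\xi\in\Omega$ put
\[
W[\xi](t)=\sum_j\int w_j\big(\xi_j(t)-\xi_j(s)\big)\,d\nu_j(s).
\]
Labels $s>t$ do not contribute. A change of variables in $t$ gives, for every Borel function $f$,
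\begin{equation}\label{L1}
\int_0^T\!\!\int\big|f(\xi_j(t)-\xi_j(s))\big|\,d\nu_j(s)\,dt\le\frac{M}{v_{\min}}\|f\|_{L^1(\R)}.
\end{equation}

\begin{definition}
A \emph{characteristic curve} is a curve $\xi\in\Omega$ with $\dot\xi=\alpha(W[\xi])$ almost everywhere on $[0,T]$. The associated \emph{Lagrangian solution} is given, for Borel sets $A\subseteq[0,1)$, by
\begin{equation}\label{lag}
\rho_t^j(A)=\nu_j\big(\{s:\ \xi_j(t)-\xi_j(s)\in A\}\big).
\end{equation}
\end{definition}

\section{Characteristic curves and Lagrangian solutions}\label{s3}

\subsection{Overview of the argument}

Existence follows from \eqref{L1} and compactness. For uniqueness, we write a linear equation for the difference of two characteristic curves. Its coefficients contain $w_j'$. Since all parts move forward, this space derivative equals a time derivative divided by a velocity. We thus obtain Stieltjes integrals of a function of finite $p/(p-1)$-variation against a function of finite $p$-variation. This is the borderline case in which Young's inequality fails, but on a grid of $N$ points it fails only by a factor $\log N$. It follows that raising the difference from $E_r$ to $E_{r-1}=\sqrt{E_r}$ uses a definite amount of the variation of the weights. Under \eqref{series} these amounts are not summable.

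\subsection{Existence of characteristic curves}

\begin{lemma}\label{conv}
Let $\xi^k\to\xi$ in $\Omega$. Let $\nu^k$ be data of total mass at most $M$ such that $\int f\,d\nu_j^k\to\int f\,d\nu_j$ for all $j$ and all $f\in C_c((-1,T])$. Then the loads formed from $(\xi^k,\nu^k)$ converge to $W[\xi]$ in $L^1(0,T)$.
\end{lemma}

\begin{proof}
If the weights belong to $C_c((0,1))$, the loads converge pointwise and boundedly. Such weights are dense in $L^1(0,1)$, and \eqref{L1} bounds the approximation error uniformly in $k$.
\end{proof}

\begin{theorem}\label{exist}
A characteristic curve exists on $[0,T]$. Every characteristic curve on a shorter interval $[0,T_0]$ extends to $[0,T]$.
\end{theorem}

\begin{proof}
The map that sends $\xi$ to the curve equal to $\int_0^t\alpha(W[\xi])$ for $t\ge0$ takes $\Omega$ into itself. It is continuous by Lemma~\ref{conv}, so Schauder's theorem gives a fixed point. The map also preserves the compact convex set of curves that extend a given characteristic curve on $[0,T_0]$.
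\end{proof}

\subsection{A discrete Gronwall inequality}

\begin{lemma}\label{gron}
Let $z_0,\dots,z_N$ and $\Xi_{kl}$, $0\le k<l\le N$, be vectors. Let $\omega_{kl}=\sum_{k\le i<l}\omega_i$, with $\omega_i\ge0$ and $\omega_{0N}\le1/256$. Let $E\ge|z_0|$ and $S_l=E+\max_{k\le l}|z_k|$. Suppose that
\begin{align}
|\Xi_{kl}|&\le S_l\,\omega_{kl}^{1/2}&&(k<l),\label{ga}\\
|\Xi_{ki}+\Xi_{il}-\Xi_{kl}|&\le S_l\,\omega_{kl}+|z_i-z_k|\,\omega_{kl}^{1/2}&&(k<i<l),\label{gb}\\
|z_{k+1}-z_k-\Xi_{k,k+1}|&\le E\,\omega_k&&(k<N).\label{gc}
\end{align}
Then $S_N\le4E\,(\mathrm eN)^{56\,\omega_{0N}}$.
\end{lemma}

\begin{proof}
Put $L=1+\log N$. We first show by induction on $l-k$ that
\begin{equation}\label{sew}
|z_l-z_k-\Xi_{kl}|\le10L\,S_l\,\omega_{kl}.
\end{equation}
By \eqref{gc}, the sum of $\Xi$ over the full partition $k,k+1,\dots,l$ differs from $z_l-z_k$ by at most $S_l\omega_{kl}$. This settles the case $l-k=1$. Otherwise remove the interior points one at a time. When $q$ of them remain, one of them, say $i$, has neighbors $a<i<b$ with $\omega_{ab}\le u:=2\omega_{kl}/q$. The induction hypothesis and \eqref{ga} give $|z_i-z_a|\le S_l(u^{1/2}+10Lu)$. By \eqref{gb}, removing $i$ changes the sum by at most $S_l(2u+10Lu^{3/2})$. Since $\sum_{q\le N}1/q\le L$ and $\sum_q(2/q)^{3/2}<8$, the left side of \eqref{sew} is at most
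\[
S_l\,\omega_{kl}\big(1+4L+80L\,\omega_{kl}^{1/2}\big)\le10L\,S_l\,\omega_{kl}.
\]

Now group the indices $k$ by the integer part of $40L\omega_{0k}$. There are at most $1+40L\omega_{0N}$ groups, each consisting of consecutive indices. If $k<i\le l$ belong to one group, then \eqref{ga} and \eqref{sew} give $|z_i-z_k|\le(\frac1{16}+\frac14)S_l$. Hence $S_l\le2S_k$. For a step from one group to the next, \eqref{ga} and \eqref{gc} likewise give $S_{k+1}\le2S_k$. Since $S_0\le2E$, we obtain $S_N\le4^{1+40L\omega_{0N}}E$. Finally, $40\log4<56$.
\end{proof}

\subsection{Uniqueness of characteristic curves}

\begin{theorem}\label{uniq}
Let $1\le p\le2$ and $\alpha\in\Lip^p$. Suppose that all weights belong to $V^p$, or that $p>1$ and all weights belong to $V^\Phi$, where $\Phi(u)=u^p\ell(u)$ and $\ell$ satisfies \eqref{osg}. Then for all data the characteristic curve is unique.
\end{theorem}

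\begin{proof}
In the first case put $\ell\equiv1$. Suppose that $\xi\ne\tilde\xi$ are characteristic curves, with loads $W$ and $\tilde W$. Put $z=\xi-\tilde\xi$ and $S(t)=\max_{[-1,t]}|z|$.

\emph{Step 1: scales and notation.}
For large $r$ let $\tau_r$ be the first time at which $|z|=E_r$. If $p>1$, let $p'=p/(p-1)$ and fix an integer $q$ with $2^q\ge7p'$. If $p=1$, let $q=1$. We work on $J=[\tau_r,\tau_{r-1}]$ with
\[
E=E_r,\qquad\varepsilon=E^5,\qquad N=E^{-2^q},\qquad\kappa=N^{-2}=E_{r+q+1}.
\]
On $J$ the function $S$ grows from $E$ to $\sqrt E$. Constants $C$ do not depend on $r$ or on the number $\eta$ introduced below.

Take $\sigma$ from Lemma~\ref{sigma}. Let $w_j^\varepsilon$ and $\sigma^\varepsilon$ be the convolutions of $w_j$ and $\sigma$ with $\varepsilon^{-1}\chi(\cdot/\varepsilon)$, where $\chi$ is a fixed smooth probability density supported in $(0,1)$. Then $w_j^\varepsilon=0$ on $(-\infty,0]$, $|(w_j^\varepsilon)'|\le C/\varepsilon$, and $\sigma(x-\varepsilon)\le\sigma^\varepsilon(x)\le\sigma(x)$. By Jensen's inequality, \eqref{inc} also holds for $w_j^\varepsilon$ and $\sigma^\varepsilon$.

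On the set of triples $\lambda=(j,s,\theta)$ with $0\le\theta\le1$, consider the finite measure $\pi$ that equals $d\nu_j(s)\,d\theta$ for each $j$. Put $\xi^\theta=\tilde\xi+\theta z$ and
\begin{align*}
X_\lambda(t)&=\xi_j^\theta(t)-\xi_j^\theta(s),&
v_\lambda(t)&=\theta\alpha_j(W(t))+(1-\theta)\alpha_j(\tilde W(t)),\\
h_\lambda(t)&=w_j^\varepsilon(X_\lambda(t)),&
y_\lambda(t)&=z_j(t)-z_j(s).
\end{align*}
Then $\dot X_\lambda=v_\lambda\ge v_{\min}$ almost everywhere, $\partial_\theta X_\lambda=y_\lambda$, and $h_\lambda(t)=0$ for $t\le s$.

\emph{Step 2: a summable sequence.}
Define the nondecreasing function
\[
\Gamma(t)=\int\Big[\sigma(X_{j,s,0}(t))+\sigma(X_{j,s,1}(t))+\sigma^\varepsilon(X_\lambda(t))\Big]\,d\pi(\lambda),
\]
and let $\Gamma_r=\Gamma(\tau_{r-1})-\Gamma(\tau_r)$. Let $\bar\Gamma$ be the same function with $\sigma$ in place of $\sigma^\varepsilon$. It is bounded, nondecreasing and independent of $r$. Since $z$ is Lipschitz, $\tau_r-\tau_{r+1}\ge(E-E^2)/C$. For large $r$ this gives $X_\lambda(\tau_r)-\varepsilon\ge X_\lambda(\tau_{r+1})$ for all $\lambda$. Hence $\Gamma_r\le\bar\Gamma(\tau_{r-1})-\bar\Gamma(\tau_{r+1})$, and $\sum_r\Gamma_r<\infty$.

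We shall find $\eta\in(0,\frac12]$ such that, for all large $r$, the two inequalities
\begin{equation}\label{contra}
\ell(\kappa)\ge E,\qquad\Gamma_r\le\eta\,\ell(\kappa)
\end{equation}
cannot both hold. Then $\ell(E_{r+q+1})\le E_r+\Gamma_r/\eta$ for large $r$, which contradicts \eqref{series}. Assume \eqref{contra} from now on.

\emph{Step 3: a linear equation.}
By \eqref{inc}, for $0<a<\varepsilon$,
\[
\int_0^2|w_j(x)-w_j(x-a)|^p\,dx\le2\kappa^p+\frac{\varepsilon\sup\sigma}{\ell(\kappa)}\le CE^4.
\]
As $p\le2$, it follows that $\|w_j-w_j^\varepsilon\|_{L^1}\le CE^2$. Replace $w_j$ by $w_j^\varepsilon$ in both loads, and use $\partial_\theta h_\lambda=y_\lambda\dot h_\lambda/v_\lambda$. Together with \eqref{L1}, this gives
\begin{equation}\label{lin}
W-\tilde W=\int\frac{y_\lambda}{v_\lambda}\,\dot h_\lambda\,d\pi+e,\qquad\|e\|_{L^1(0,T)}\le CE^2.
\end{equation}

Suppose that $p=1$. Letting the free parameter in \eqref{inc} tend to zero shows that $|(w_j^\varepsilon)'|\le(\sigma^\varepsilon)'$. On $J$ we have $|y_\lambda|\le2\sqrt E$ wherever $\dot h_\lambda\ne0$, and $|\dot z|\le C|W-\tilde W|$. Integration over $J$ yields $\sqrt E-E\le C\eta\sqrt E+CE^2$. This is false for large $r$ if $C\eta\le\frac12$, which proves the theorem for $p=1$.

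Now let $p>1$. Put $B=\int_0^1D\alpha(\tilde W+u(W-\tilde W))\,du$ and $A_\lambda=B/v_\lambda$. These matrices are uniformly bounded, and
\begin{equation}\label{zdot}
\dot z=\int y_\lambda A_\lambda\dot h_\lambda\,d\pi+Be.
\end{equation}
For $a\le b$ in $J$ put $g(a,b)=\kappa^p+(\Gamma(b)-\Gamma(a))/\ell(\kappa)$, so that $g\le1$. By \eqref{inc} and H\"older's inequality,
\begin{equation}\label{hinc}
|W(b)-W(a)|+|\tilde W(b)-\tilde W(a)|+\int|h_\lambda(b)-h_\lambda(a)|\,d\pi\le Cg(a,b)^{1/p}.
\end{equation}
The matrix $A_\lambda$ is a $(p-1)$-H\"older function of the bounded pair $(W,\tilde W)$, uniformly in $\lambda$. Therefore
\begin{equation}\label{Ainc}
|A_\lambda(b)-A_\lambda(a)|\le Cg(a,b)^{1/p'}.
\end{equation}

\emph{Step 4: discretization.}
Let $t_0<\dots<t_N$ divide $J$ into equal parts. Put $z_k=z(t_k)$, $g_{kl}=g(t_k,t_l)$, $S_l=E+\max_{k\le l}|z_k|$, and
\[
\Xi_{kl}=\int y_\lambda(t_k)A_\lambda(t_k)\big(h_\lambda(t_l)-h_\lambda(t_k)\big)\,d\pi.
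\]
For large $r$ we have $S(t_l)\le S_l$, because $S(t_0)=E$ and $z$ varies by at most $C/N\le E$ between grid points. Only labels $s\le t_l$ contribute to $\Xi_{kl}$, and for them $|y_\lambda|\le2S_l$ on $[t_0,t_l]$. Moreover $|y_\lambda(t_i)-y_\lambda(t_k)|\le|z_i-z_k|$, and
\[
\Xi_{ki}+\Xi_{il}-\Xi_{kl}=\int\big[(y_\lambda A_\lambda)(t_i)-(y_\lambda A_\lambda)(t_k)\big]\big(h_\lambda(t_l)-h_\lambda(t_i)\big)\,d\pi.
\]
Since $p\le2$ and $g\le1$, we have $g^{1/p}\le g^{1/2}$. Thus \eqref{hinc} and \eqref{Ainc} give
\begin{equation}\label{germ}
|\Xi_{kl}|\le CS_l\,g_{kl}^{1/2},\qquad
|\Xi_{ki}+\Xi_{il}-\Xi_{kl}|\le CS_l\,g_{kl}+C|z_i-z_k|\,g_{kl}^{1/2}.
\end{equation}

Let $e_k=|z_{k+1}-z_k-\Xi_{k,k+1}|$. The functions $y_\lambda$ are uniformly bounded and uniformly Lipschitz, and $|\dot h_\lambda|\le C/\varepsilon$. By \eqref{zdot} and \eqref{Ainc},
\[
e_k\le C\int_{t_k}^{t_{k+1}}|e|\,dt+\frac{C}{N\varepsilon}\Big(g_{k,k+1}^{1/p'}+\frac1N\Big).
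\]
We have $\sum_kg_{k,k+1}\le\eta+1/N\le1$. By concavity,
\[
\sum_ke_k\le CE^2+C\varepsilon^{-1}N^{-1/p'}\le CE^2.
\]

Put $\omega_k=Kg_{k,k+1}+e_k/E$, so that \eqref{gc} holds and $\omega_{kl}\ge Kg_{kl}$. By \eqref{germ}, conditions \eqref{ga} and \eqref{gb} hold for a constant $K\ge1$ independent of $r$ and $\eta$. Choose $\eta=2^{-q}/(512K)$. For large $r$,
\[
\omega_{0N}\le K(\eta+1/N)+CE\le2^{-q}/256.
\]
Since $N=E^{-2^q}$ and $56/256<1/4$, Lemma~\ref{gron} gives
\[
\sqrt E=|z_N|\le4E\,(\mathrm eN)^{56\,\omega_{0N}}\le CE^{3/4}.
\]
This is false for large $r$, so \eqref{contra} cannot hold.
\end{proof}

\section{Weak solutions and their well-posedness}\label{s4}

\subsection{Definition of weak solutions}

\begin{definition}
A \emph{weak solution} of \eqref{sys} consists of curves $t\mapsto\rho^j_t$ of finite nonnegative Borel measures on $[0,1)$ with the following properties. The functions $t\mapsto\rho_t^j(A)$ are measurable for all Borel sets $A$, and $(1+\alpha_j(W(t)))\rho_t^j([0,1))$ is integrable, where $W$ is the load in \eqref{sys}. For every $\tau\in[0,T]$ and every $\varphi\in C^1([0,T]\times[0,1])$ with $\varphi(\cdot,1)=0$,
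\begin{multline}\label{weak}
\int\varphi(\tau,\cdot)\,d\rho_\tau^j-\int\varphi(0,\cdot)\,d\rho_0^j-\int_{(0,\tau]}\varphi(\cdot,0)\,d\mu^j\\
=\int_0^\tau\!\!\int\big(\partial_t\varphi+\alpha_j(W(t))\,\partial_x\varphi\big)\,d\rho_t^j\,dt.
\end{multline}
\end{definition}

These test functions are among those used in \cite{GK}. Our uniqueness results therefore also apply to weak solutions in the sense of that article.

\subsection{Existence and uniqueness}

\begin{theorem}\label{wk}
The weak solutions are exactly the Lagrangian solutions, and they correspond bijectively to the characteristic curves. Hence a weak solution always exists, and it is unique under the hypotheses of Theorem~\ref{uniq}.
\end{theorem}

\begin{proof}
Let $\xi$ be a characteristic curve. For $s\le\tau$ put $X(t)=\xi_j(t)-\xi_j(s)$. The function $\varphi(t,\min\{X(t),1\})$ is Lipschitz on $[\max\{s,0\},\tau]$. Its derivative is $\partial_t\varphi+\alpha_j(W)\partial_x\varphi$ almost everywhere while $X<1$, and zero afterwards. Integrating in $t$ and then against $\nu_j$ gives \eqref{weak}.

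Conversely, let $\rho$ be a weak solution. Taking $\varphi=1-x^k$ and letting $k\to\infty$ shows that $\rho_\tau^j([0,1))\le\nu_j((-1,T])$. Hence $\xi(t)=\int_0^t\alpha(W)$ defines a curve in $\Omega$. Let $f\in C_c^1((-\infty,1))$, extended by zero, and let $\zeta\in C^1([0,T])$ be nondecreasing with $\zeta(0)=0$. Use the test function
\[
\varphi(t,x)=f(x+\zeta(\tau)-\zeta(t))-f(1+\zeta(\tau)-\zeta(t)),
\]
whose second term vanishes for $t\le\tau$. The right side of \eqref{weak} is at most $M\sup|f'|\,\|\dot\zeta-\dot\xi_j\|_{L^1}$ in absolute value. Letting $\dot\zeta\to\dot\xi_j$ in $L^1$ gives
\begin{equation}\label{push}
\int f\,d\rho_\tau^j=\int_{(-1,\tau]}f\big(\xi_j(\tau)-\xi_j(s)\big)\,d\nu_j(s).
\end{equation}
This proves \eqref{lag}. Thus $W=W[\xi]$, and $\xi$ is a characteristic curve. The correspondence is bijective because $\rho$ determines $W$ and hence $\xi$.
\end{proof}

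The case $n=m=1$, $w\equiv1$, $p=1$ contains the existence and uniqueness theorem of \cite{GK}.

\subsection{Dependence on the data}

\begin{theorem}\label{cont}
Let data $\nu^k$ converge to $\nu$ as in Lemma~\ref{conv}, and suppose that the solution for $\nu$ is unique. Then any solutions for $\nu^k$ satisfy $\xi^k\to\xi$ uniformly and $W^k\to W$ in $L^1(0,T)$. Moreover $\int f\,d\rho_t^{j,k}\to\int f\,d\rho_t^j$ for all $f\in C_c([0,1))$ and all $t$ with $\nu_j(\{t\})=0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{conv}, every limit point of $(\xi^k)$ in the compact set $\Omega$ is a characteristic curve for $\nu$. Hence $\xi^k\to\xi$, and the loads converge by the same lemma. The last assertion follows from \eqref{push} with $\tau=t$. Indeed the integrands converge uniformly, and the limit, extended by zero, has compact support in $(-1,T]$ and is continuous except at $s=t$.
\end{proof}

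\section{Sharpness of the hypotheses}\label{s5}

By Theorems~\ref{exist} and~\ref{wk}, uniqueness fails as soon as there are two characteristic curves on a short time interval. Products that are not needed in an example are given zero data.

We say that a real function $F$ \emph{bends to order} $\gamma\in[1,2]$ at $W_*$ if there are $b\in\R$, $c>0$ and a fixed sign such that
\begin{equation}\label{bend}
R(u):=F(W_*+u)-F(W_*)-bu\quad\text{satisfies}\quad\pm R(u)\ge c|u|^\gamma
\end{equation}
for all small $|u|$.

\begin{lemma}\label{touch}
A continuous function on an open interval is affine, or it bends to order $2$ at some point.
\end{lemma}

\begin{proof}
If $F$ is not affine, then after a change of sign it lies somewhere below its chord $\Lambda$ over an interval $[a_1,a_2]$. For small $c>0$, the function $F(x)-\Lambda(x)+c(x-a_1)(a_2-x)$ attains its minimum over $[a_1,a_2]$ at an interior point $W_*$. This gives \eqref{bend} with $\gamma=2$.
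\end{proof}

\subsection{Nonuniqueness for one product}

In the next construction, small point masses enter at times that accumulate at zero. We prescribe their spacing in two different ways. Then we adjust the weight seen by one initial point mass until both spacings lead to the same entry times.

\begin{proposition}\label{one}
Let $n=m=1$, and suppose that $F=1/\alpha$ bends to order $\gamma$ at some $W_*>0$. There is a nonnegative weight, H\"older continuous with every exponent less than $1/\gamma$, for which some data admit two weak solutions.
\end{proposition}

\begin{proof}
Let $k_0\ge2$ be large, and put
\[
y_k=8^{-k},\qquad d_k=8^{-k^2},\qquad a_k=y_k^{-1}\,(k\,d_{k-1}/y_k)^{1/\gamma}.
\]
Let $f(x)=a_k\sin^2(\pi x/(2d_k))$ on $[2y_k,4y_k]$ for $k\ge k_0$, and $f=0$ elsewhere. We use the following elementary fact twice. Suppose a function vanishes outside a family of nonoverlapping intervals and at their endpoints, and has H\"older constant $C$ on each of them. Then it has H\"older constant $2C$ on $\R$. Since $\log_8a_k=-k^2/\gamma+O(k)$, the numbers $a_kd_k^{-\beta}$ are bounded for each $\beta<1/\gamma$. Hence $f$ is H\"older with every such exponent. Also $\sup f\to0$ as $k_0\to\infty$.

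Define
\[
V(x)=\sum_{k\ge k_0}y_kf(x-y_k),\qquad\tilde V(x)=\sum_{k\ge k_0}y_kf(x-y_k-d_k),\qquad D=\tilde V-V,
\]
and let $I_k=[y_k,y_{k-1})$. For $i>k$ we have $y_i+d_i\le y_k/4$. The function $f$ vanishes on $(y_k/2,2y_k)$ and on $(4y_k,16y_k)$. Hence $D(y_k)=0$ for $k\ge k_0-1$. For $k\ge k_0$, only the $k$-th terms contribute on $[\frac92y_k,5y_k]$, and there $D(x)=y_ka_k\cos(\pi(x-y_k)/d_k)$. Only the terms with $i\ge k$ contribute on $I_k$. Therefore
\begin{equation}\label{Dest}
\int_{I_k}|D|^\gamma\ge(y_ka_k)^\gamma\frac{y_k}{4}=\frac{k\,d_{k-1}}4,\qquad
\Big|\int_{I_k}D\Big|\le2\sup f\sum_{i\ge k}y_id_i\le d_k.
\end{equation}

Let $\theta$ be a function equal to a constant $\theta_k\in[0,1]$ on each $I_k$, $k\ge k_0$, and zero elsewhere. Put
\[
P=W_*-\theta D,\qquad\tilde P=P+D,\qquad\tau(x)=\int_0^xF(P),\qquad\tilde\tau(x)=\int_0^xF(\tilde P).
\]
We choose the $\theta_k$ so that $\Delta_k=\tilde\tau(y_k+d_k)-\tau(y_k)$ vanishes for all $k\ge k_0$. For $k>k_0$ the difference
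\[
\Delta_{k-1}-\Delta_k=\int_{I_k}\big[F(\tilde P)-F(P)\big]+\int_{y_{k-1}}^{y_{k-1}+d_{k-1}}F(\tilde P)-\int_{y_k}^{y_k+d_k}F(\tilde P)
\]
is a continuous function of $\theta_{k-1}$ and $\theta_k$ alone. By \eqref{Dest} it equals
\[
\int_{I_k}\big[R((1-\theta_k)D)-R(-\theta_kD)\big]+O(d_{k-1}),
\]
with a constant that is uniform in $k$, in $\theta$, and in large $k_0$. By \eqref{bend} and \eqref{Dest}, the last integral has opposite signs at $\theta_k=0$ and $\theta_k=1$, and its modulus there is at least $ck\,d_{k-1}/4$. For large $k_0$ this exceeds the error term. Start with $\theta_{k_0}=0$, and use the intermediate value theorem to choose each subsequent $\theta_k$ with $\Delta_{k-1}=\Delta_k$. Since $\Delta_k\to0$, all $\Delta_k$ vanish.

Define the weight by $w=f$ on $[0,\frac14]$, by
\[
w(\tfrac12+x)=W_*-V(x)-\theta(x)D(x)\qquad(0\le x<\tfrac12),
\]
and by linear interpolation on $[\frac14,\frac12]$. It is nonnegative for large $k_0$. It has the stated H\"older regularity because $D$ vanishes at the endpoints of each $I_k$. Take
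\[
\rho_0=\delta_{1/2},\qquad\mu=\sum_{k\ge k_0}y_k\delta_{t_k},\qquad t_k=\tau(y_k)=\tilde\tau(y_k+d_k),
\]
with $k_0$ so large that $t_{k_0}<T$. Let $\xi=\tau^{-1}$ and $\tilde\xi=\tilde\tau^{-1}$ for $t\ge0$. As long as both are at most $\frac14$, their loads are
\[
w(\tfrac12+\xi)+V(\xi)=P(\xi)\qquad\text{and}\qquad w(\tfrac12+\tilde\xi)+\tilde V(\tilde\xi)=\tilde P(\tilde\xi).
\]
Thus both are characteristic curves, and $\tilde\xi(t_k)-\xi(t_k)=d_k>0$.
\end{proof}

\begin{theorem}\label{sharp}
Fix $n,m\ge1$ and $p,\gamma\ge1$. System \eqref{sys} has a unique weak solution for all velocities in $\Lip^\gamma$, all weights in $V^p$ and all measure data if and only if
\[
p\le\min\{\gamma,2\}.
\]
Outside this range, uniqueness already fails for one product, a strictly decreasing velocity and a nonnegative weight with H\"older exponent $1/p$.
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{wk}. Let $p>\gamma_0=\min\{\gamma,2\}$. Define
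\[
1/\alpha(W)=1+W+\tfrac14\big(|W-1|^{\gamma_0}-1\big)\qquad(W\ge0),
\]
and extend $\alpha$ smoothly to $W<0$ as a positive, strictly decreasing function. Then $\alpha$ is strictly decreasing and belongs to $\Lip^\gamma$, and $1/\alpha$ bends to order $\gamma_0$ at $1$. Apply Proposition~\ref{one}.
\end{proof}

\subsection{The exact variation condition}

The next lemma is also used in section~\ref{s6}. Its second part uses the lacunary sums that classically show the failure of Young's inequality at the endpoint; compare \cite{Y}.

\begin{lemma}\label{stair}
Let $\alpha$ be a positive continuous function near $W_*\in\R$, and let $F=\log\alpha$. In each of the following cases there are functions $U,Y\colon[0,1)\to\R$ of the stated class, with arbitrarily small supremum norms, such that
\begin{equation}\label{ode}
\dot\zeta=\alpha\big(W_*+U(t)-Y(\zeta)\big),\qquad\zeta(0)=0
\end{equation}
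has two Lipschitz solutions that differ at arbitrarily small times.
\begin{enumerate}
\item[(a)] If $F$ bends to order $\gamma$ at $W_*$, one can take $U,Y\in\bigcap_{p>\gamma}V^p$.
\item[(b)] If $F$ is $C^3$, $F''(W_*)\ne0$, and $\ell$ violates \eqref{osg}, one can take $U,Y\in V^\Phi$ with $\Phi(u)=u^2\ell(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small sequences $(U_k)_{k\ge0}$ and $(Y_k)_{k\ge0}$ put
\[
A_k=\sum_{i<k}\big[F(W_*+U_{i+1}-Y_i)-F(W_*+U_i-Y_i)\big],
\]
and suppose that $\sum_k\exp(-A_k)<\infty$. With $b_k=c_0\exp(-A_k)$ we have
\[
a_k:=b_k\,\alpha(W_*+U_k-Y_k)=b_{k+1}\,\alpha(W_*+U_{k+1}-Y_k).
\]
Let $t_k=\sum_{i\ge k}b_i$ and $x_k=\sum_{i\ge k}a_i$, with $c_0>0$ so small that $t_0,x_0<1$. Put $U=U_k$ on $(t_{k+1},t_k]$ and $Y=Y_k$ on $(x_{k+1},x_k]$, and let both vanish elsewhere. The polygon with vertices $(t_k,x_k)$ has slopes $a_k/b_k$, and the polygon with vertices $(t_{k+1},x_k)$ has slopes $a_k/b_{k+1}$. Both solve \eqref{ode} on $[0,t_1]$.

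It remains to choose the sequences. We build them from consecutive blocks, each of which starts with $U$-value zero. The blocks are indexed by $r\ge r_0$, with $r_0$ large.

(a) Let $\epsilon_r=(cr)^{-1/\gamma}$. A block consisting of the two pairs $(0,0),(\epsilon_r,\epsilon_r)$ adds $R(\epsilon_r)+R(-\epsilon_r)$ to $A$. The block $(0,\epsilon_r),(\epsilon_r,0)$ adds the negative of this number. Choose the one that adds at least $2c\epsilon_r^\gamma=2/r$. Then $A\ge2\log r-C$ in block $r$, so $\sum\exp(-A_k)<\infty$. For $p>\gamma$ the $p$-variations are at most $C\sum_r\epsilon_r^p<\infty$.

(b) Let $q=2^r$ and $N=4^{2q+1}$. Block $r$ consists of the $N$ pairs
\[
U_i=\sum_{j=q+1}^{2q}2^{-j}\sin\frac{2\pi4^ji}{N},\qquad
Y_i=-\frac{3}{F''(W_*)}\sum_{j=q+1}^{2q}2^{-j}\cos\frac{2\pi4^ji}{N},
\]
numbered here by $0\le i<N$, with $U_N=0$. They have size at most $C2^{-q}=CE_r$, and $\sum_i|U_{i+1}-U_i|\le8\cdot4^q$. Expand $F$ to second order at $W_*$. The remainder has derivative $O(4^{-q})$ at the points involved, so it contributes $O(1)$. The terms that involve only $U$ telescope. By orthogonality, the block therefore adds
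\[
-F''(W_*)\sum_iY_i(U_{i+1}-U_i)+O(1)=3\sum_{j=q+1}^{2q}4^{-j}\,\frac N2\sin\frac{2\pi4^j}{N}+O(1)\ge6q-C
\]
to $A$. Here we used $\sin x\ge2x/\pi$ on $[0,\pi/2]$.

The block consists of $4^{q+1}$ identical periods. Each adds the same positive amount, and $\sum|U_{i+1}-U_i|\le2$ over one period. So within a block, $A$ never drops more than a constant below its starting value. Consequently $A\ge6q-C$ throughout block $r+1$, which has $4^{4q+1}$ terms. Since $4\log4<6$, we get $\sum\exp(-A_k)<\infty$.

As functions of $i/N$, the two sums are $\frac12$-H\"older uniformly in $q$, because $\sum_j2^{-j}\min\{1,4^jh\}\le C\sqrt h$. In any partition, the increments inside block $r$ thus contribute at most $C\ell(CE_r)$ to the $\Phi$-variation. At most one increment joins block $r$ to a later block or to the origin, and it obeys the same bound. Since $CE_r\le E_{r-1}$ for large $r$ and \eqref{series} fails, $U,Y\in V^\Phi$.
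\end{proof}

Lemma~\ref{stair} gives counterexamples with two products as follows. Let $m=1$, and apply it to the ratio $\alpha_1/\alpha_2$ at a point $W_*>0$. Take
\begin{equation}\label{two}
w_1=\tfrac12W_*-Y\ge0,\qquad w_2=\tfrac12W_*+U\ge0,\qquad\rho_0^1=\rho_0^2=\delta_0,\qquad\mu^1=\mu^2=0.
\end{equation}
Given a solution $\zeta$ of \eqref{ode}, let $\xi_2$ be the inverse of
\[
x\mapsto\int_0^x\frac{dy}{\alpha_2\big(W_*+U(y)-Y(\zeta(y))\big)},
\]
and let $\xi_1=\zeta\circ\xi_2$. Then $(\xi_1,\xi_2)$ is a characteristic curve for small times, and different solutions $\zeta$ give different curves.

\begin{theorem}\label{gauge}
Let $n\ge2$, $m=1$, and $\alpha\in C^3$, and suppose that $\log(\alpha_1/\alpha_2)$ is not affine on $(0,\infty)$. Let $\Phi(u)=u^2\ell(u)$. Weak solutions are unique for all weights in $V^\Phi$ and all measure data if and only if \eqref{osg} holds.
\end{theorem}

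\begin{proof}
Sufficiency is Theorem~\ref{wk}. For necessity, use Lemma~\ref{stair}(b) and \eqref{two} at a point $W_*>0$ where the second derivative of $\log(\alpha_1/\alpha_2)$ is nonzero.
\end{proof}

\subsection{The exceptional velocities}

\begin{theorem}\label{rigid}
Let $m=1$ and $n\ge1$. For continuous positive velocities the following are equivalent.
\begin{enumerate}
\item[(i)] Weak solutions are unique for all nonnegative bounded Borel weights and all measure data.
\item[(ii)] For some $p>2$, they are unique for all nonnegative weights in $V^p$ and all measure data.
\item[(iii)] There are $b\ge0$ and $c_j>0$ such that $\alpha_j(W)=c_j/(1+bW)$ for all $j$ and all $W\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). By Lemma~\ref{touch} and Proposition~\ref{one}, each $1/\alpha_j$ is affine on $[0,\infty)$. So $\alpha_j=c_j/(1+b_jW)$ with $b_j\ge0$. By Lemmas~\ref{touch} and~\ref{stair}(a) and by \eqref{two}, each $\log(\alpha_i/\alpha_j)$ is affine there too. It grows at most logarithmically, so it is constant. Hence $b_i=b_j$, which is (iii).

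Assume (iii). A characteristic curve has the form $\xi_j=c_j\zeta$ on $[0,T]$, with $(1+bW)\dot\zeta=1$. The functions $K_j(x)=\int_0^xw_j$ are nondecreasing and vanish for $x\le0$. Integration gives
\[
t=\zeta(t)+\sum_j\frac b{c_j}\int\big[K_j(\xi_j(t)-\xi_j(s))-K_j(-s)\big]\,d\nu_j(s).
\]
Suppose that, for two such curves, $\zeta-\tilde\zeta$ attains a positive maximum at $t$. Then $\xi_j(t)-\xi_j(s)\ge\tilde\xi_j(t)-\tilde\xi_j(s)$ for all $j$ and $s$. The right side is thus strictly larger for $\zeta$ than for $\tilde\zeta$, which is impossible. By symmetry $\zeta=\tilde\zeta$, and (i) follows.
\end{proof}

\section{Data that are not measures}\label{s6}

We return to the equation of \cite{AM,GK}, so that $n=m=1$ and $w\equiv1$ on $[0,1)$. Measure data are encoded by their primitive $G(s)=\nu((-1,s])$. We now allow any bounded Borel function $G\colon[-1,T]\to\R$, so that the initial datum and the influx are signed distributions. The load may then be negative, and $\alpha$ is continuous and positive on all of $\R$.

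Write $\rho=-\partial_xQ$, where $Q(t,x)$ is the amount of product that has reached stage $x$ by time $t$. A \emph{weak solution with primitive datum $G$} is a pair of bounded measurable functions $Q(t,x)$ and $W(t)$, taken up to null sets, such that
\begin{gather*}
\partial_tQ+\partial_x\big(\alpha(W)Q\big)=0\quad\text{in }\mathcal D'\big((0,T)\times(0,1)\big),\\
Q(0+,x)=G(-x),\qquad Q(t,0+)=G(t),\qquad W(t)=Q(t,0+)-Q(t,1-).
\end{gather*}
To see that the traces exist, put $\xi(t)=\int_0^t\alpha(W)$, and $\xi(s)=s$ for $s\le0$. In the bi-Lipschitz coordinates $(t,\xi(t)-x)$, the differential equation says that $Q$ is independent of $t$. So $Q$ is a function of $\xi(t)-x$, and it has traces in $L^1$. The first two trace conditions say that $Q(t,x)=G(\xi^{-1}(\xi(t)-x))$. Weak solutions therefore correspond bijectively to increasing bi-Lipschitz solutions of
\begin{equation}\label{delay}
\dot\xi(t)=\alpha\Big(G(t)-G\big(\xi^{-1}(\xi(t)-1)\big)\Big),\qquad\xi(s)=s\ \text{ on }[-1,0].
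\end{equation}
For measure data this is the equation of the characteristic curves, so the two notions of solution agree.

\begin{theorem}\label{data}
\begin{enumerate}
\item[(a)] A weak solution exists for every bounded Borel function $G$. If it is unique, and if uniformly bounded $G^k$ converge to $G$ in $L^1$, then any solutions for $G^k$ satisfy $\xi^k\to\xi$ uniformly and $W^k\to W$ in $L^1$.
\item[(b)] Let $p,\gamma\ge1$. The solution is unique for all $\alpha\in\Lip^\gamma$ and all $G\in V^p$ if and only if $p\le\min\{\gamma,2\}$.
\item[(c)] If $\log\alpha$ is affine, the solution is unique for every $G$. Otherwise uniqueness fails for some $G\in\bigcap_{p>2}V^p$.
\item[(d)] Let $\Phi(u)=u^2\ell(u)$. If $\alpha\in\Lip^2$ and \eqref{osg} holds, the solution is unique for every $G\in V^\Phi$. If $\alpha\in C^3$, $\log\alpha$ is not affine and \eqref{osg} fails, then uniqueness fails for some $G\in V^\Phi$.
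\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Existence and continuity.} Define $\Omega$ from the bound $|W|\le2\sup|G|$, using a common bound in the case of a sequence. For $\xi\in\Omega$ the map $t\mapsto\xi^{-1}(\xi(t)-1)$ has difference quotients at least $v_{\min}/v_{\max}$, and it depends continuously on $\xi$. Approximating $G$ in $L^1$ by continuous functions shows that the load in \eqref{delay} depends continuously in $L^1$ on $(\xi,G)$. The proofs of Theorems~\ref{exist} and~\ref{cont} now give (a). They also show that solutions on short intervals extend to $[0,T]$.

\emph{Uniqueness.} It suffices to show that two solutions that agree on $[-1,t_*]$, with $0\le t_*<T$, agree slightly beyond $t_*$. For $t,x\in[0,1)$ put
\[
U(t)=G(\min\{t_*+t,T\}),\qquad Y(x)=G\big(\xi^{-1}(\xi(t_*)+x-1)\big).
\]
These functions are the same for both solutions. For small $t$, the function $\zeta(t)=\xi(t_*+t)-\xi(t_*)$ solves $\dot\zeta=\alpha(U(t)-Y(\zeta))$. Hence $(\zeta(t),t)$ is a characteristic curve of \eqref{sys} for two products, with velocities $\alpha$ and $1$, weights $-Y$ and $U$, initial data $\delta_0$, and no influx. Monotone changes of variable do not increase the $\Phi$-variation. Thus Theorem~\ref{uniq} gives the uniqueness assertions of (b) and (d). If $\alpha(W)=a\exp(bW)$, the variables separate, as in \cite{KP}. The identity
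\[
\int_0^{\zeta(t)}\exp(bY(x))\,dx=a\int_0^t\exp(bU(s))\,ds
\]
then determines $\zeta$, which gives the uniqueness assertion of (c).

\emph{Nonuniqueness.} Take $U$ and $Y$ from Lemma~\ref{stair}, extended by zero. Put $G(t)=W_*+U(t)$ for $t\ge0$ and $G(x-1)=Y(x)$ for $0\le x<1$. For small times \eqref{delay} is then \eqref{ode}, and there are two solutions. For (b), apply Lemma~\ref{stair}(a) to $\alpha(W)=\exp(-|W|^{\min\{\gamma,2\}})$ at $W_*=0$. For (c), apply Lemmas~\ref{touch} and~\ref{stair}(a). For (d), apply Lemma~\ref{stair}(b).
\end{proof}

\begin{corollary}\label{noise}
Let $B$ be a Brownian motion on $[-1,T]$. Almost surely, the following holds simultaneously for all positive $\alpha\in\Lip^2$, all $c\in\R$ and all $G_0$ of bounded variation. There is exactly one weak solution with primitive datum $G_0+cB$. It is the limit, in the sense of Theorem~\ref{data}(a), of the solutions for any uniformly convergent sequence of smooth approximations of this datum.
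\end{corollary}

\begin{proof}
Let $\ell(u)=1/\log\log(\mathrm e^{\mathrm e}+1/u)$ and $\Phi(u)=u^2\ell(u)$. By Taylor's theorem \cite{T}, Brownian paths on a compact interval almost surely have finite $\Phi$-variation. Since $\Phi(2u)\le C\Phi(u)$ and $\Phi(u)\le u^2$, the class $V^\Phi$ is a vector space that contains $V^1$. Finally $\ell(E_r)\sim1/(r\log2)$, so \eqref{series} holds. Apply parts (a) and (d) of Theorem~\ref{data}.
\end{proof}

\section{Conclusion and outlook}

The measure-valued theory of \cite{GK} extends to several products with weighted work in progress. In the $p$-variation scale it does so exactly in the range $p\le\min\{\gamma,2\}$. The same range governs distributional data for the unweighted equation, and for smooth velocities it is refined exactly by \eqref{osg}. The common velocity $1/(1+W)$ behaves differently in the two problems. With measure data it admits every bounded nonnegative weight. With distributional data it requires \eqref{osg}, even when the load stays close to a positive constant.

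Condition \eqref{osg} is also sufficient for the weight of a single product with measure data, and for $1<p<2$. We have not determined the exact logarithmic refinement in these two cases. Velocities that depend on the position of a part, as they do for dispatch policies that rank the production stages, are not treated here.

\end{document}
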